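\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{monolemma}[theorem]{Monotonicity Lemma}
\newtheorem{basiclemma}[theorem]{BASIC LEMMA}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ML}{\mathrm{M}_{\mathrm{Lag}}}
\newcommand{\Ask}{A^{\mathrm{sk}}}

\begin{document}

\title{DETERMINANT MAJORIZATION FROM A TANGENT LINE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\medskip

This note gives a short proof of the Harvey--Lawson inequality
$F(A)^{1/N}\ge F(I)^{1/N}(\det A)^{1/n}$, $A\ge0$, for invariant G\aa rding--Dirichlet polynomials $F$ of degree $N$ on real, complex or quaternionic Hermitian $n\times n$ matrices. Since the logarithm lies below its tangent lines, each ordered G\aa rding eigenvalue satisfies $\mu_j(\log A)\le\log\mu_j(A)$, and the theorem is the sum of these $N$ inequalities. The monotonicity of $\mu_j$, which this uses, is proved in full by counting the zeros of one real polynomial. Nothing is quoted from the theory of hyperbolic polynomials. The same proof covers all $I$-central operators, among them the Lagrangian Monge--Amp\`ere operator.

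\bigskip
\centerline{\bf Table of Contents}
\medskip

\begin{quote}
1. Introduction\\
2. The G\aa rding Eigenvalues and Their Monotonicity\\
3. The Basic Lemma -- A Tangent Line to the Logarithm\\
4. Majorization for Invariant G-D Operators\\
5. The Lagrangian Monge--Amp\`ere Operator\\
6. Other Applications of the Tangent Line
\end{quote}

\section{Introduction}

The $L^\infty$ estimates of Guo, Phong and Tong [GPT], and the interior regularity theory of Abja and Olive [AO], apply to nonlinear operators that dominate the determinant. Harvey and Lawson [HL$_3$] showed that every invariant G\aa rding--Dirichlet operator does so. Our aim is to {\sl prove their theorem directly from the definitions, without looking at the coefficients of the operator.}

Let $V$ be the real vector space of Hermitian $n\times n$ matrices over $\R$, $\C$ or $\Hq$, and let $G$ be ${\rm O}(n)$, ${\rm U}(n)$ or ${\rm Sp}(n)$ accordingly. Each $A\in V$ has the form $g\diag(\lambda_1,\dots,\lambda_n)g^*$ with $g\in G$ and $\lambda_i\in\R$. As usual,
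\[
\tr A=\sum_i\lambda_i,\qquad \det A=\prod_i\lambda_i,\qquad
\varphi(A)=g\diag(\varphi(\lambda_1),\dots,\varphi(\lambda_n))g^*.
\]
A real homogeneous polynomial $F$ of degree $N\ge1$ on $V$, with $F(I)>0$, is {\bf G\aa rding--Dirichlet} (G-D) if
\begin{itemize}
\item[(i)] for each $A\in V$, the roots of $t\mapsto F(tI+A)$ are real, and
\item[(ii)] $F(A)\ne0$ whenever $A>0$.
\end{itemize}
Since $\{A>0\}$ is connected, (ii) says exactly that this set lies in the G\aa rding cone, the component of $\{F\neq0\}$ containing $I$. We call $F$ {\bf invariant} if $F(gAg^*)=F(A)$ for all $g\in G$. (The extra factor ${\rm Sp}(1)$ in [HL$_3$] acts trivially on $V$.) The theorem [HL$_3$, Theorem 4.5] is that every invariant G-D polynomial satisfies
\begin{equation}\label{main}
F(A)^{\frac1N}\ \ge\ F(I)^{\frac1N}(\det A)^{\frac1n}\qquad\text{for all } A\ge0 .
\end{equation}

The proof in [HL$_3$] has four steps.
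\begin{itemize}
\item[(1)] By a theorem quoted from G\aa rding [G\aa r], $F$ is hyperbolic in every direction $P>0$, with the same cone.
\item[(2)] By interlacing of roots, the derivative of $F$ in such a direction is again G-D.
\item[(3)] Differentiating $N$ times, and letting the directions tend to rank one matrices, shows that the restriction of $F$ to diagonal matrices has nonnegative coefficients.
\item[(4)] A weighted arithmetic-geometric mean argument, which goes back to Gurvits [Gur], is applied to the monomials of this restriction.
\end{itemize}
In [HL$_4$] the same steps are carried out in every orthonormal frame, and invariance is weakened to the Central Ray Hypothesis. Pham [P] extends that proof to Euclidean Jordan algebras, taking the sign of the coefficients from the theory of stable polynomials. Fang, Ma and Wu [FMW] characterize, in a larger class of polynomials, those that dominate the determinant up to some positive constant.

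Here steps (2)--(4) are replaced by the inequality $\log x\le x/m+\log m-1$ (Section 3). Step (1) is replaced by the monotonicity of the G\aa rding eigenvalues, which we prove instead of quoting (Section 2). A reader who grants G\aa rding's theory, as the earlier proofs do, needs only the few lines of Sections 3 and 4. The whole argument rests on the spectral theorem, the continuity of roots and the intermediate value theorem. Sections 5 and 6 give applications and are not needed for \eqref{main}.

The ingredients have precedents. The Monotonicity Lemma belongs to G\aa rding's theory; see [G\aa r] and [HL$_1$]. Our proof of it combines the counting of roots along a line, as in [HL$_1$], with the classical Hermite--Biehler device of following the argument of a complex polynomial. The tangent line is the usual way to prove Jensen's inequality. When $F(A)=\det\Phi(A)$ for a positive unital linear map $\Phi$ between matrix algebras, Basic Lemma \ref{basic} is a known Jensen inequality for eigenvalues ([AMS, Proposition 5.2], [AB]). For doubly stochastic completely positive $\Phi$, taking the trace of $\Phi(\log A)\le\log\Phi(A)$ is a known way to get $\det\Phi(A)\ge\det A$; see for example [K, Lemma 11.1]. What is new, to our knowledge, is the observation that this route is open for every G-D polynomial, with no map $\Phi$.

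\section{The G\aa rding Eigenvalues and Their Monotonicity}

Let $F$ be a G-D polynomial. Dividing by $F(I)$, we assume from now on that $F(I)=1$. By (i) we can write
\begin{equation}\label{factor}
F(tI+A)=\prod_{j=1}^N\bigl(t+\mu_j(A)\bigr),\qquad \mu_1(A)\le\dots\le\mu_N(A).
\end{equation}
The $\mu_j(A)$ are the {\bf G\aa rding eigenvalues} of $A$. They are continuous in $A$, because the roots of a monic polynomial depend continuously on its coefficients. By homogeneity,
\begin{equation}\label{affine}
\mu_j(aA+bI)=a\,\mu_j(A)+b\qquad\text{for } a>0,\ b\in\R .
\end{equation}
Since $F$ vanishes at $\pm(A-\mu_j(A)I)$, condition (ii) shows that neither of these matrices is positive definite. That is,
\begin{equation}\label{range}
\lambda_{\min}(A)\ \le\ \mu_j(A)\ \le\ \lambda_{\max}(A).
\end{equation}

\begin{monolemma}\label{mono}
If $A\le B$, then $\mu_j(A)\le\mu_j(B)$ for each $j$.
\end{monolemma}

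The idea is that on a line with positive definite direction all $N$ eigenvalues run from $-\infty$ to $+\infty$. One that turned back would give a polynomial of degree $N$ too many zeros. The term $i\epsilon$ below keeps those zeros distinct when eigenvalues coincide.

\begin{proof}
Suppose instead that $\mu_j(A)>a>b>\mu_j(B)$ for some $j$ and some $a,b\in\R$. Set
\[
C=A-aI,\qquad P=B-A+(a-b)I>0,\qquad m_k(s)=\mu_k(C+sP).
\]
Then $m_j(0)>0>m_j(1)$ by \eqref{affine}, and each $m_k(s)\to\pm\infty$ as $s\to\pm\infty$ by \eqref{range}. Let $\epsilon>0$. Putting $t=i\epsilon$ in the polynomial $F(tI+C+sP)$ shows that
\[
q(s)=\prod_{k=1}^N\bigl(m_k(s)+i\epsilon\bigr),\qquad s\in\R,
\]
is a polynomial in $s$ of degree $N$ with real leading coefficient $F(P)\ne0$. Hence $\operatorname{Re}q$ has at most $N$ real zeros.

A continuous argument of $q(s)$ is given by
\[
\theta(s)=\sum_{k=1}^N\arg\bigl(m_k(s)+i\epsilon\bigr),\qquad\text{each term in }(0,\pi).
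\]
Its limits are $\theta(-\infty)=N\pi$ and $\theta(+\infty)=0$. As $\epsilon\to0$, the terms of $\theta(0)$ with $k\ge j$ tend to $0$, and the terms of $\theta(1)$ with $k\le j$ tend to $\pi$. So we can fix $\epsilon$ with
\[
\theta(0)\ <\ (j-\tfrac12)\pi\ <\ \theta(1).
\]
Then $\theta$ takes each of the $N$ values $(k-\frac12)\pi$, $1\le k\le N$, and it takes the value $(j-\frac12)\pi$ in each of the intervals $(-\infty,0)$, $(0,1)$, $(1,\infty)$. This gives $N+2$ distinct real zeros of $\operatorname{Re}q=|q|\cos\theta$, a contradiction.
\end{proof}

\section{The Basic Lemma -- A Tangent Line to the Logarithm}

\begin{basiclemma}\label{basic}
For every G-D polynomial and every $A>0$,
\[
\mu_j(\log A)\ \le\ \log\mu_j(A),\qquad j=1,\dots,N.
\]
\end{basiclemma}

\begin{proof}
Put $m=\mu_j(A)$, which is positive by \eqref{range}. The inequality $\log x\le x/m+\log m-1$, applied to the ordinary eigenvalues of $A$, gives
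\[
\log A\ \le\ \tfrac1m A+(\log m-1)I .
\]
By \eqref{affine}, the value of $\mu_j$ on the right-hand side is $\log m$. Now apply Lemma \ref{mono}.
\end{proof}

By \eqref{factor} and homogeneity, $F(I+tA)=\prod_j(1+t\mu_j(A))$. So the sum
\[
L(A)\ =\ \sum_{j=1}^N\mu_j(A)\ =\ \frac{d}{dt}\Big|_{t=0}F(I+tA)
\]
is a linear function of $A$, with $L(I)=N$. Following [HL$_4$], we say that $F$ is {\bf $I$-central}, or satisfies the {\bf Central Ray Hypothesis}, if $L$ is a multiple of the trace. In that case $L=\frac Nn\tr$.

\begin{theorem}\label{central}
Every $I$-central G-D polynomial satisfies \eqref{main}.
\end{theorem}

\begin{proof}
For $A>0$, the Basic Lemma gives
\[
\log F(A)=\sum_j\log\mu_j(A)\ \ge\ \sum_j\mu_j(\log A)=\frac Nn\tr\log A=\frac Nn\log\det A .
\]
The case $A\ge0$ follows by continuity.
\end{proof}

\begin{note}
Over $\R$, Theorem \ref{central} is the main theorem of [HL$_4$]. About $V$ we have used only the spectral theorem and the fact that $\{A>0\}$ is an open convex cone. Both hold in any Euclidean Jordan algebra, so the same words prove [P, Theorem 1.2].
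\end{note}

\section{Majorization for Invariant G-D Operators}

\begin{theorem}[Harvey--Lawson]\label{invariant}
Let $F$ be an invariant G-D polynomial of degree $N$ on the real, complex or quaternionic Hermitian $n\times n$ matrices. Then
\[
F(A)^{\frac1N}\ \ge\ F(I)^{\frac1N}(\det A)^{\frac1n}\qquad\text{for all } A\ge0 .
\]
\end{theorem}

\begin{proof}
The linear function $L$ is invariant because $F$ is. Diagonalizing $A$ therefore gives $L(A)=\sum_i c_i\lambda_i$ with constants $c_i$. These constants are equal, since $G$ contains the permutation matrices. So $F$ is $I$-central, and Theorem \ref{central} applies.
\end{proof}

\begin{note}
In [HL$_3$, Theorem 2.3] the inequality is also stated for $F(A)=p(\lambda_1,\dots,\lambda_n)$, where $p$ is symmetric, homogeneous of degree $N$, and {\sl assumed} to have nonnegative coefficients. Such a $p$ need not be hyperbolic, and for it we have nothing to add to step (4). The monomials in each permutation orbit have geometric mean $(\lambda_1\cdots\lambda_n)^{N/n}$, so the arithmetic-geometric mean inequality, applied orbit by orbit, gives \eqref{main}.
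\end{note}

\section{The Lagrangian Monge--Amp\`ere Operator}

This operator, introduced in [HL$_2$], is treated by a separate argument in [HL$_3$]. As observed in [HL$_4$, Lemma 3.5], it is $I$-central, and this gives the sharp constant. We include the verification.

Let $A$ be a real symmetric matrix on $\C^n=(\R^{2n},J)$. The symmetric matrix $\Ask=\frac12(A+JAJ)$ anticommutes with $J$. So it has an orthonormal eigenbasis $e_1,Je_1,\dots,e_n,Je_n$, with eigenvalues $\nu_1,-\nu_1,\dots,\nu_n,-\nu_n$. The operator is the product, over all $N=2^n$ choices of signs,
\[
\ML(A)=\prod\bigl(\tfrac12\tr A\pm\nu_1\pm\dots\pm\nu_n\bigr).
\]

\begin{proposition}
For all $A\ge0$ one has $\ML(A)^{1/2^n}\ge n\,(\det_{\R}A)^{1/(2n)}$.
\end{proposition}

\begin{proof}
The product is even in each $\nu_i$ and symmetric in them. Hence it is a polynomial in $\tr A$ and the sums $\sum_i\nu_i^{2k}=\frac12\tr\bigl((\Ask)^{2k}\bigr)$, and so it is a polynomial in $A$, homogeneous of degree $N$. Adding $tI$ to $A$ adds $nt$ to each factor. Thus $\ML(I)=n^N$, condition (i) holds, and the G\aa rding eigenvalues are the factors divided by $n$. The $\nu_i$ cancel in their sum, which is therefore a multiple of $\tr A$.

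To check (ii), put $a_i^+=\langle Ae_i,e_i\rangle$ and $a_i^-=\langle AJe_i,Je_i\rangle$. Then $\nu_i=\frac12(a_i^+-a_i^-)$ and $\tr A=\sum_i(a_i^++a_i^-)$. So the factors are the sums $a_1^\pm+\dots+a_n^\pm$, which are positive when $A>0$. Now apply Theorem \ref{central} in dimension $2n$.
\end{proof}

\section{Other Applications of the Tangent Line}

The logarithm can be replaced by other concave functions. In this section $F$ is an $I$-central G-D polynomial with $F(I)=1$.

\begin{proposition}\label{jensen}
Let $\varphi$ be concave and differentiable on an open interval containing the eigenvalues of $A\in V$. Then
\[
\frac1N\sum_{j=1}^N\varphi\bigl(\mu_j(A)\bigr)\ \ge\ \frac1n\sum_{i=1}^n\varphi\bigl(\lambda_i(A)\bigr).
\]
\end{proposition}

\begin{proof}
The $\mu_j(A)$ lie in the interval by \eqref{range}. Adding $cx$ to $\varphi(x)$ adds $\frac cn\tr A$ to both sides, so we may assume that $\varphi'(\mu_j(A))>0$ for all $j$. With $m=\mu_j(A)$ we have $\varphi(A)\le\varphi(m)I+\varphi'(m)(A-mI)$. Lemma \ref{mono} and \eqref{affine} give $\mu_j(\varphi(A))\le\varphi(m)$. Sum over $j$ and use $L=\frac Nn\tr$.
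\end{proof}

\begin{corollary}[The case of equality]
Equality holds in \eqref{main} at a matrix $A>0$ if and only if $F(tI+A)^n=\det(tI+A)^N$ for all $t$.
\end{corollary}

\begin{proof}
For $t\ge0$ set $\delta(t)=\frac1N\log F(tI+A)-\frac1n\log\det(tI+A)$. The function $\varphi(x)=\log x-\log(x+t)$ is concave on $(0,\infty)$, so Proposition \ref{jensen} gives $\delta(0)\ge\delta(t)$. Theorem \ref{central} gives $\delta(t)\ge0$. Hence $\delta(0)=0$ if and only if $\delta(t)=0$ for all $t\geq0$, and this is equivalent to the stated polynomial identity.
\end{proof}

\end{document}
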